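\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defin}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cqfd}{\hfill$\square$\medskip}

\begin{document}

\title{Maxwell boundary conditions by logarithmic truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mischler's stability theorem for renormalized solutions of the Vlasov-Poisson-Fokker-Planck-Boltzmann system with linear or nonlinear Maxwell reflection, including the convergence of the traces. It uses one family of bounded concave truncations $\beta_k$ with $s\,|\beta_k''(s)|\le 1/k$. By the bound on the Darroz\`es-Guiraud information, they commute with diffuse reflection up to an error $O(1/k)$. The limit of the boundary flux is then identified by weak-$\star$ and monotone convergence, without the biting lemma or any equi-integrability estimate on the traces. The same argument gives the exact boundary condition for general scattering kernels.
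\end{abstract}

\bigskip
\centerline{\bf Conditions aux limites de Maxwell par troncature logarithmique}

\bigskip\noindent{\sl R\'esum\'e - }
Nous donnons une preuve courte du th\'eor\`eme de stabilit\'e de Mischler. Elle repose sur des troncatures born\'ees qui commutent presque avec l'op\'erateur de r\'eflexion, et s'applique aussi aux noyaux de r\'eflexion g\'en\'eraux.

\bigskip\noindent
\textbf{Mathematics Subject Classification}: 76P05, 35Q20, 35Q83, 35Q84.

\smallskip\noindent
\textbf{Keywords}: renormalized solutions, Maxwell reflection, scattering kernels, Darroz\`es-Guiraud information, traces, Jensen inequality.

\tableofcontents

\section{Introduction and main results}

We study a gas enclosed in a bounded open set $\Omega\subset\R^N$ with boundary of class $C^{2,1}$. The phase space is $\OO=\Omega\times\R^N$, and $\nn\in C^1(\bar\Omega;\R^N)$ extends the outward unit normal. We write
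\[
\Sigma=\partial\Omega\times\R^N,\qquad \Sigma^x_\pm=\{v:\ \pm\, v\cdot\nn(x)>0\},\qquad d\lambda_j=|v\cdot\nn(x)|^j\,dt\,d\sigma_x\,dv,
\]
where $d\sigma_x$ is the surface measure. Given $T>0$, we set
\[
U=(0,T)\times\OO,\qquad Y=(0,T)\times\partial\Omega,\qquad \Gamma_\pm=\{(t,x,v):\ (t,x)\in Y,\ v\in\Sigma^x_\pm\}.
\]
The set $Y$ carries the measure $dt\,d\sigma_x$, and $\Gamma_\pm^A$ is the part of $\Gamma_\pm$ above a set $A\subset Y$.

The density $f(t,x,v)\ge0$ solves the Vlasov-Poisson-Fokker-Planck-Boltzmann system
\begin{equation}\label{eq}
\begin{gathered}
\partial_tf+v\cdot\nabla_xf-\operatorname{div}_v\bigl((\nabla_xV_f+\lambda v)f\bigr)-\nu\Delta_vf=Q(f,f),\\
-\Delta V_f=\rho_f:=\int f\,dv\ \text{ in }\Omega,\qquad V_f=0\ \text{ on }\partial\Omega,
\end{gathered}
\end{equation}
with $\nu\ge0$ and $\lambda\in\R$. The collision operator $Q$, its entropy production $e(f)$ and the notion of renormalized solution with trace $\gamma f$ are recalled in Section~\ref{sec:def}. Everything below remains valid if $Q$ or $V_f$ is replaced by $0$.

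At the wall, the restrictions $\gamma_\pm f$ of the trace to $\Gamma_\pm$ are related by Maxwell's law
\begin{equation}\label{bc}
\gamma_-f=\RR(\gamma_+f),\qquad (\RR g)(v)=\bigl(1-\alpha(\tilde g)\bigr)\,g(R_xv)+\alpha(\tilde g)\,M(v)\,\tilde g .
\end{equation}
Here $R_xv$ is $-v$ or $v-2(v\cdot\nn)\nn$, and $\alpha:\R_+\to[\bar\alpha,1]$ is continuous, with $\bar\alpha>0$. The outgoing flux and the wall Maxwellian of temperature $\Theta>0$ are
\[
\tilde g=\int_{\Sigma^x_+}g\ v\cdot\nn(x)\,dv,\qquad M(v)=(2\pi)^{\frac{1-N}2}\,\Theta^{-\frac{N+1}2}\,e^{-|v|^2/2\Theta}.
\]
With this normalization, $d\mu_x=M\,|v\cdot\nn(x)|\,dv$ has mass one on each of $\Sigma^x_+$ and $\Sigma^x_-$.

Let $h(s)=s\log s$. For a probability measure $p$ and a function $\phi\ge0$, the Jensen gap is
\[
J_p(\phi)=\int h(\phi)\,dp-h\Bigl(\int\phi\,dp\Bigr)\in[0,\infty],
\]
with $J_p(\phi)=\infty$ if $\phi\notin L^1(p)$. For $p=\mu_x$ on $\Sigma_+^x$, it is the {\it Darroz\`es-Guiraud information} $\EE(\phi)$ of \cite{DG}. We collect the physical quantities in the interior in
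\[
\HH_T(f)=\sup_{[0,T]}\Bigl\{\int_\OO f\,(1+|v|^2+|\log f|)+\int_\Omega|\nabla_xV_f|^2\Bigr\}+\int_U\Bigl(e(f)+\nu\,\frac{|\nabla_vf|^2}f\Bigr).
\]

Our purpose is to give a simple proof of the following theorem of S.~Mischler \cite[Theorems 1.2 and 6.2]{M10}.

\begin{theo}\label{main}
Let $(f_n)$ be renormalized solutions of \eqref{eq} whose traces satisfy \eqref{bc}, with $\alpha$ constant if $\nu=0$. Assume that $f_n(0)\wto f_{in}$ weakly in $L^1(\OO)$ and that, for every $T>0$,
\begin{equation}\label{bound}
\sup_n\Bigl\{\HH_T(f_n)+\int_Y\EE(\gamma_+f_n/M)\Bigr\}\le C_T .
\end{equation}
Then there are a subsequence and a renormalized solution $f$ of \eqref{eq}, with $f(0)=f_{in}$, such that the following holds for every $T>0$.

(i) For $1\le p<\infty$, $f_n\wto f$ weakly in $L^p(0,T;L^1(\OO))$, and strongly if $\nu>0$.

(ii) For every $\eps>0$ there is a measurable $A\subset Y$ with $\operatorname{meas}(Y\setminus A)<\eps$ such that $\gamma_+f_n\wto\gamma_+f$ weakly in $L^1(\Gamma_+^A,d\lambda_1)$, and strongly if $\nu>0$.

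(iii) The trace $\gamma f$ satisfies \eqref{bc} almost everywhere, and
\[
\HH_T(f)+\int_Y\Bigl\{\EE(\gamma_+f/M)+\bigl(\widetilde{\gamma_+f}\bigr)^{1/2}\Bigr\}\le C .
\]
\end{theo}

Here and below, $C$ depends on $T$, $C_T$ and the fixed data of the problem, and never on $n$ or on the truncation index $k$. As in \cite{M10}, we do not go into the construction of approximate solutions, which leads from stability to existence.

\smallskip
In the whole space, the stability theory is due to DiPerna and Lions \cite{DL88,DL89,DL91} and to Lions \cite{L94}. The first works on reflecting walls, see \cite{Ha,AC,AM,M00b}, reached only the inequality $\gamma_-f\ge\RR(\gamma_+f)$ when the reflection is conservative and has a diffuse part. The obstacle is that the physical bounds give no equi-integrability of the traces. For \eqref{eq}, they are not even known to bound the flux in $L^1$.

Mischler obtained the equality as follows. He develops a calculus of renormalized convergence and uses it to extend the biting lemma to functions which are merely finite almost everywhere. On each biting set, he builds a superlinear convex function adapted to the sequence of fluxes, and deduces that the traces are weakly compact there. Their limit is identified through trace theorems and two stability theorems, one for $\nu=0$ and one for $\nu>0$. The only later simplification we know of is due to Choi and Song \cite{CS}. It concerns the BGK equation in a slab, where the flux is bounded in $L^1$, and it also proceeds by a biting argument followed by an equi-integrability estimate.

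\smallskip
Our proof starts from the divergence of $\int^\infty ds/s$. Because of it, there are {\it bounded} concave functions $\beta_k(s)\nearrow s$ with $|\beta_k''|\le h''/k$. Each error caused by such a truncation is at most $1/k$ times an entropy term of \eqref{bound}.

\smallskip
$\bullet$ At the wall, the Jensen gap of $\beta_k$ is at most $1/k$ times that of $h$. So the truncated traces and fluxes satisfy a {\it linear} relation, up to $O(1/k)$ in $L^1$. They are bounded, and we may let $n\to\infty$ and then $k\to\infty$. This identifies the limit of the flux, which is the heart of the problem.

\smallskip
$\bullet$ The weak convergence (ii) is deduced from that identification, by comparing total masses as in Scheff\'e's lemma. No compactness estimate on the traces is needed.

\smallskip
$\bullet$ In the equation, the term $-\nu\beta_k''(f_n)|\nabla_vf_n|^2$ has mass $O(1/k)$. One chain rule, which tolerates a small measure in the source, then gives the limit equation together with its trace, both for $\nu=0$ and for $\nu>0$.

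\smallskip
The first point does not depend on the form of the reflection. Let $(p_{x,v})$, $v\in\Sigma_-^x$, be a measurable family of probability measures on $\Sigma^x_+$ with $\int_{\Sigma_-^x}p_{x,v}\,d\mu_x(v)=\mu_x$, and consider the condition
\begin{equation}\label{bcK}
\gamma_-f=M\,K(\gamma_+f/M),\qquad (K\phi)(x,v)=\int_{\Sigma^x_+}\phi(x,v')\,dp_{x,v}(v').
\end{equation}
These are the non-negative reflection laws which conserve mass and preserve $M$, such as that of Cercignani and Lampis \cite{CL}. Their entropy flux is
\[
\EE_K(\phi)=\int_{\Sigma^x_-}J_{p_{x,v}}(\phi)\,d\mu_x(v),
\]
which equals $\int_{\Sigma^x_+}h(\phi)\,d\mu_x-\int_{\Sigma^x_-}h(K\phi)\,d\mu_x$ when $h(\phi)$ is integrable. For such laws, \cite[Remark 6.4]{M10} obtains the boundary inequality and leaves the equality open.

\begin{theo}\label{general}
In Theorem~\ref{main}, replace \eqref{bc} by \eqref{bcK} and $\EE$ by $\EE_K$ in the hypotheses. Then a subsequence converges as in (i) to a renormalized solution $f$ with $f(0)=f_{in}$, and $\gamma f$ satisfies \eqref{bcK} almost everywhere.
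\end{theo}

Several ingredients are borrowed. Renormalizations with $s|\beta''(s)|$ small are used for the Fokker-Planck term in \cite[Section 5]{M10}, following \cite{DL88}. Jensen's inequality is applied to a difference of convex functions in \cite[Theorem 2.5]{M10}, with the superlinear function mentioned above. The Borel-Cantelli selection of the sets $A$ and the sign argument for the strong convergence of $\gamma_+f_n$ come from \cite[Theorems 3.7 and 5.2]{M10}. Renormalizing a weak limit a second time is an idea of \cite{L94}, and the construction of traces by inward mollification is taken from \cite{M00a}. What we add is the use of bounded logarithmic truncations in the boundary condition, the resulting reversal of the argument (identification first, compactness afterwards), and the treatment of all models by one chain rule.

No result of \cite{M10} and no kinetic trace theorem is assumed. Besides standard functional analysis, we quote four results, each stated where it is used: the existence of Young measures, the DiPerna-Lions commutator lemma, a velocity averaging lemma, and the $L^1$ estimates for the Dirichlet problem.

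\smallskip
Section~\ref{sec:flux} contains the argument at the wall and Section~\ref{sec:chain} the chain rule. Both theorems are proved in Section~\ref{sec:models}. The classical compactness properties in the interior, which \cite{M10} quotes from the whole space theory, are proved in the Appendix for completeness.

\section{Logarithmic truncations and the outgoing flux}\label{sec:flux}

\subsection{The truncations}

Let $\BB$ be the class of functions $\beta\in C^2([0,\infty))$ such that $\beta'$ has compact support. They are bounded and extend continuously to $[0,\infty]$. For integers $k\ge1$, define $\beta_k\in\BB$ by
\[
\beta_k(s)=\int_0^s\Bigl(1-\frac{\log(1+r)}{2k}\Bigr)_+^2\,dr .
\]
One checks directly that
\begin{gather}
\beta_k(s)\nearrow s,\qquad 0\le\beta_k'(s)\nearrow1,\qquad 0\le-\beta_k''(s)\le\frac1{k(1+s)},\label{b1}\\
s-\frac{s\log(1+s)}k\le s\,\beta_k'(s)\le\beta_k(s)\le s.\label{b2}
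\end{gather}

\begin{lem}\label{key}
For every probability measure $p$ and every $0\le\phi\in L^1(p)$,
\[
0\le\beta_k\Bigl(\int\phi\,dp\Bigr)-\int\beta_k(\phi)\,dp\le\frac1k\,J_p(\phi).
\]
\end{lem}

\noindent{\sl Proof of Lemma~\ref{key}.} By \eqref{b1}, both $-\beta_k$ and $\beta_k+h/k$ are convex. Apply Jensen's inequality to each of them. \cqfd

\subsection{The mean of a sequence}

Let $Z$ be a Borel subset of a Euclidean space, with a $\sigma$-finite measure, and let $a_n:Z\to[0,\infty]$ be measurable. A bar over a bounded sequence denotes its weak-$\star$ limit in $L^\infty$. Since $[0,\infty]$ is compact, the existence theorem for Young measures \cite{Va} gives a subsequence and probability measures $\pi_z$ on $[0,\infty]$ such that
\[
\overline{\Phi(z,a_n)}=\int\Phi(z,s)\,d\pi_z(s)
\]
for every bounded $\Phi$ which is measurable in $z$ and continuous in $s\in[0,\infty]$. We call
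\[
a(z)=\int s\,d\pi_z(s)\in[0,\infty]
\]
the {\it mean} of $(a_n)$. Whenever we speak of a mean, such an extraction is understood; further extractions do not change it. It is the renormalized limit of \cite{M10}, see also \cite{BM}. We only need the following facts.

\begin{lem}\label{mean}
Let $(a_n)$ have mean $a$.

(a) $\overline{\beta_k(a_n)}\nearrow a$ a.e. Means preserve inequalities and commute with multiplication by a fixed function $0<w<\infty$. The mean is unchanged if, for a.e. $z$, finitely many of the values $a_n(z)$ are modified.

(b) If $(a_n)$ converges weakly in $L^1(Z')$ for some $Z'\subset Z$, its limit is $a$ on $Z'$.

(c) If $\limsup\int a_n\le\int a<\infty$, then $a_n\wto a$ weakly in $L^1(Z)$.
\end{lem}

\noindent{\sl Proof of Lemma~\ref{mean}.} Point (a) follows from the definition and from monotone and dominated convergence. In (b), the Dunford-Pettis theorem and \eqref{b2} give $\sup_n\|a_n-\beta_k(a_n)\|_{L^1(Z')}\to0$ as $k\to\infty$, and we use (a). For (c), let $0\le\theta\le1$ be measurable. From $\beta_k(a_n)\le a_n$ and (a) we get $\int\theta a\le\liminf\int\theta a_n$. The same inequality for $1-\theta$, with the hypothesis, gives $\limsup\int\theta a_n\le\int\theta a$. \cqfd

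\subsection{From the mean of the flux to weak convergence}

\begin{prop}\label{flux}
Let $g_n\ge0$ be functions on $\Gamma_+$, with mean $g$, such that $\int_Y\EE(g_n/M)\le C_T$.

1. The mean of $(\tilde g_n)$ is $\tilde g$.

2. Assume that $\tilde g<\infty$ a.e. Then there are a subsequence and increasing sets $A_j\subset Y$, whose union has full measure, such that $g_n\wto g$ weakly in $L^1(\Gamma_+^{A_j},d\lambda_1)$ for every $j$. Moreover $\int_Y\EE(g/M)\le C_T$.
\end{prop}

\noindent{\sl Proof of Proposition~\ref{flux}. Step 1. The flux.} Since $\tilde g_n=\int(g_n/M)\,d\mu_x$, Lemma~\ref{key} gives
\[
\Bigl\|\beta_k(\tilde g_n)-\int\beta_k(g_n/M)\,d\mu_x\Bigr\|_{L^1(Y)}\le\frac{C_T}k .
\]
The functions are bounded and the measures are finite, so we may let $n\to\infty$:
\[
\Bigl\|\overline{\beta_k(\tilde g_n)}-\int\overline{\beta_k(g_n/M)}\,d\mu_x\Bigr\|_{L^1(Y)}\le\frac{C_T}k .
\]
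As $k\to\infty$, the first term increases to the mean of $(\tilde g_n)$ and the second one to $\tilde g$. Their difference tends to $0$ a.e. along a subsequence. Hence the two limits, finite or not, are equal.

\smallskip\noindent{\sl Step 2. Weak convergence.} Set $w=1/(1+\tilde g)>0$ and $I=\int_Yw\tilde g<\infty$. By Step 1, $\lim_n\int_Yw\min(\tilde g_n,L)\le I$ for every $L>0$. After extracting and relabelling, we may therefore assume that
\begin{equation}\label{diag}
\int_Yw\,\min(\tilde g_n,2^n)\le I+\frac1n .
\end{equation}
Then $\sum_n\int_Yw\,\one_{\{\tilde g_n>2^n\}}<\infty$. So, at almost every point of $Y$, $\tilde g_n\le2^n$ for all large $n$. It follows that $a_n=w\,\one_{\{\tilde g_n\le2^n\}}\,g_n$ has mean $wg$. By \eqref{diag},
\[
\limsup_n\int_{\Gamma_+}a_n\,d\lambda_1\le I=\int_{\Gamma_+}wg\,d\lambda_1,
\]
and Lemma~\ref{mean}(c) shows that $a_n\wto wg$ weakly in $L^1(\Gamma_+,d\lambda_1)$. The sets
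\[
A_j=\bigl\{\tilde g\le j,\ \ \tilde g_n\le2^{\max(n,j)}\text{ for all }n\bigr\}
\]
increase to a set of full measure. On $\Gamma_+^{A_j}$, the function $1/w$ is bounded and $g_n=a_n/w$ for $n\ge j$. This proves the convergence.

\smallskip\noindent{\sl Step 3. The information.} We have $\EE(g/M)=\int\ell(g/M,\tilde g)\,d\mu_x$, where the function $\ell(r,s)=r\log(r/s)-r+s$ is non-negative, convex and lower semicontinuous on $\R_+^2$. By Step 2, $(g_n/M,\tilde g_n)\wto(g/M,\tilde g)$ weakly in $L^1(\Gamma_+^{A_j},M\,d\lambda_1)$. Hence $\int_{A_j}\EE(g/M)\le C_T$, and we let $j\to\infty$. \cqfd

\section{A chain rule up to the boundary}\label{sec:chain}

\subsection{Statement of the chain rule}

Let $b=E(t,x)-\lambda v$ with $E\in L^1(0,T;W^{1,1}(\Omega))$, and set
\[
\Lambda=\partial_t+v\cdot\nabla_x+b\cdot\nabla_v-\nu\Delta_v,\qquad
\Lambda^\star\varphi=\partial_t\varphi+v\cdot\nabla_x\varphi+\operatorname{div}_v(b\varphi)+\nu\Delta_v\varphi .
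\]
We treat the wall and the faces $t=0$ and $t=T$ together, through the signed measure $\xi$ on $\partial U$ given by
\[
\int\varphi\,d\xi=\Bigl[\int_\OO\varphi\,dx\,dv\Bigr]_{t=0}^{t=T}+\int_0^T\!\!\int_\Sigma\varphi\ v\cdot\nn\ dv\,d\sigma_x\,dt .
\]
For bounded functions $u$ on $U$ and $g$ on $\partial U$, define the distribution $\Lambda[u,g]$ by
\[
\langle\Lambda[u,g],\varphi\rangle=\int_{\partial U}g\,\varphi\,d\xi-\int_Uu\,\Lambda^\star\varphi,\qquad\varphi\in C_c^\infty(\R^{1+2N}).
\]
Thus $\Lambda[u,g]=S$ is the Green formula for the equation $\Lambda u=S$ with boundary value $g$. Functions on $U$ are extended by zero. For $u$ smooth up to the boundary and $\beta\in C^2$, integration by parts gives
\begin{equation}\label{smooth}
\Lambda[\beta(u),\beta(u)]=\one_U\bigl(\beta'(u)\,\Lambda u-\nu\beta''(u)|\nabla_vu|^2\bigr).
\end{equation}

\begin{lem}\label{chain}
Let $u,g\ge0$ be bounded, with $\nu\nabla_vu\in L^2(U)$. Assume that
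\[
\Lambda[u,g]=G+m,
\]
where $G\in L^1_{loc}(\bar U)$ and $m\ge0$ is a finite measure on $\bar U$. Then, for all $\beta\in\BB$ and $\varphi\in C_c^\infty(\R^{1+2N})$,
\begin{equation}\label{chainineq}
\bigl|\bigl\langle\Lambda[\beta(u),\beta(g)]-\beta'(u)\,G+\nu\beta''(u)|\nabla_vu|^2,\ \varphi\bigr\rangle\bigr|\le\|\beta'\|_\infty\int|\varphi|\,dm .
\end{equation}
\end{lem}

\subsection{Proof of the chain rule}

We use the commutator lemma \cite[Lemma II.1]{DLode}. Let $c\in L^1_{loc}(\R;W^{1,1}_{loc}(\R^d))$ be a vector field and $u\in L^\infty(\R\times\R^d)$. Let $\zeta_\eps=\eps^{-d}\zeta(\cdot/\eps)$, where $\zeta\in C_c^\infty(\R^d)$ is a probability density. Then
\begin{equation}\label{comm}
c\cdot\nabla(u*\zeta_\eps)-(c\cdot\nabla u)*\zeta_\eps\to0\quad\text{in }L^1_{loc}(\R\times\R^d).
\end{equation}
We take $d=2N$ and $c=(v,b)$, after extending $E$ to an element of $L^1(\R;W^{1,1}(\R^N))$.

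\smallskip\noindent{\sl Step 1. Inward mollification.} By a partition of unity, we may assume that $\varphi$ is supported in a small ball $W$ centred at a point $(t_0,x_0,v_0)\in\bar U$. Take a mollifier $\eta(t)$ supported in $(-1,0)$ if $t_0<T$, and in $(0,1)$ if $t_0=T$. Take a mollifier $\zeta(x,v)$, supported near $(\nn(x_0),0)$ if $x_0\in\partial\Omega$. For small $W$, $\eps$ and $\tau$, convolution with $\varrho_\eps=\eta_\tau\zeta_\eps$ at points of $W\cap\bar U$ only involves a compact subset of $U$.

For fixed $\eps$ the function $\nabla_{x,v}(u*\zeta_\eps)$ is bounded, so the extra commutator due to $\eta_\tau$ tends to $0$ in $L^1_{loc}$ as $\tau\to0$. We choose $\tau=\tau(\eps)\le\eps$ so small that \eqref{comm} holds with $\varrho_\eps$ in place of $\zeta_\eps$. Then $u^\eps=u*\varrho_\eps$ and $m^\eps=(\one_Um)*\varrho_\eps\ge0$ satisfy
\[
\Lambda u^\eps=G^\eps+m^\eps\ \text{ in }W\cap U,\qquad G^\eps\to G\ \text{ in }L^1(W\cap U).
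\]
Also $0\le u^\eps\le\|u\|_\infty$, and $u^\eps\to u$, $\nu\nabla_vu^\eps\to\nu\nabla_vu$ in $L^2(W\cap U)$. Since $U$ is open, Fubini's theorem and dominated convergence give
\[
\int_U\theta\,m^\eps\to\int_U\theta\,dm\qquad\text{for all }\theta\in C_c(W).
\]

\smallskip\noindent{\sl Step 2. Convergence on the boundary.} Apply \eqref{smooth} to the square of $u^\eps-u^{\eps'}$. By Step 1, for every $\theta\in C_c^\infty(W)$,
\[
\limsup_{\eps,\eps'\to0}\Bigl|\int(u^\eps-u^{\eps'})^2\,\theta\,d\xi\Bigr|\le4\,\|u\|_\infty\int_U|\theta|\,dm .
\]
Multiply $\theta$ by cut-off functions which equal $1$ on $\partial U$ and tend to $0$ pointwise in $U$. The left side is unchanged and the right side tends to $0$, so the left side vanishes. As $C_c^\infty(W)$ is dense in $L^1(W,|\xi|)$ and $(u^\eps)$ is bounded, it also vanishes for $\theta=\one_W\,d\xi/d|\xi|$. Hence $u^\eps$ converges in $L^2(W,|\xi|)$ to some $g^\circ$.

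\smallskip\noindent{\sl Step 3. Conclusion.} Letting $\eps\to0$ in \eqref{smooth} for $\beta(u^\eps)$, we obtain \eqref{chainineq} with $(g^\circ,\one_Um)$ in place of $(g,m)$. Doing the same for $u^\eps$ itself, we obtain $\Lambda[u,g^\circ]=G+\one_Um$ in $W$. Comparison with the hypothesis yields $(g-g^\circ)\,\xi=\one_{\partial U}\,m$ in $W$, and therefore
\[
|\beta(g)-\beta(g^\circ)|\,|\xi|\le\|\beta'\|_\infty\,\one_{\partial U}\,m\quad\text{in }W.
\]
Adding the two estimates gives \eqref{chainineq}. \cqfd

\section{Stability for the kinetic models}\label{sec:models}

\subsection{Renormalized solutions}\label{sec:def}

We make the assumptions of \cite{DL89} on the cross section $B(z,\omega)\ge0$. It depends only on $|z|$ and $|z\cdot\omega|$, and $\bar B(z)=\int_{S^{N-1}}B\,d\omega$ satisfies
\begin{equation}\label{B}
\bar B\in L^1_{loc}(\R^N),\qquad\lim_{|v_*|\to\infty}\frac1{1+|v_*|^2}\int_{|v|\le R}\bar B(v-v_*)\,dv=0\quad\text{for all }R.
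\end{equation}
Let $v'=v-((v-v_*)\cdot\omega)\,\omega$ and $v_*'=v+v_*-v'$. Write $F=f(v)f(v_*)$ and $F'=f(v')f(v_*')$. With $B=B(v-v_*,\omega)$ and convolution in $v$,
\begin{gather*}
Q(f,f)=Q^+(f)-f\,(\bar B*f),\qquad Q^+(f)=\iint BF'\,dv_*\,d\omega,\\
e(f)=\frac14\iint B\,(F'-F)\log\frac{F'}F\,dv_*\,d\omega .
\end{gather*}
Equation \eqref{eq} reads $\Lambda_ff=G_f$, where $G_f=Q(f,f)+N\lambda f$ and $\Lambda_f$ is the operator $\Lambda$ with $E=-\nabla_xV_f$.

We recall a known estimate. If $\delta=|\sqrt{F'}-\sqrt F|$, then $4\delta^2\le(F'-F)\log(F'/F)$ and $|F'-F|\le\delta^2+2\delta\sqrt F\le\sqrt{1+f(v)}\,(2\delta^2+f(v_*))$. Hence
\begin{equation}\label{Gf}
\frac{|G_f|}{\sqrt{1+f}}\le2\,e(f)+\bar B*f+N|\lambda|\,f .
\end{equation}
By \eqref{B}, the right side is bounded in $L^1_{loc}(\bar U)$ in terms of $\HH_T(f)$.

\begin{defin}\label{defsol}
A function $0\le f\in C([0,\infty);L^1(\OO))$ is a renormalized solution of \eqref{eq}, with trace $\gamma f:(0,\infty)\times\Sigma\to[0,\infty]$, if for all $T>0$ we have $\HH_T(f)<\infty$ and
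\begin{equation}\label{green}
\Lambda_f[\beta(f),\beta(\gamma f)]=\beta'(f)\,G_f-\nu\beta''(f)|\nabla_vf|^2\qquad\text{for all }\beta\in\BB .
\end{equation}
On the faces $t=0$ and $t=T$, $\gamma f$ stands for $f(0)$ and $f(T)$.
\end{defin}

\begin{rem}\label{classes}\rm
Formula \eqref{green} determines $\gamma f$, and the definition is equivalent to that of \cite{M10}, where two larger classes of functions $\beta$ appear. First, the equation is required there in $\mathcal D'(U)$ for all $\beta\in C^2$ such that
\begin{equation}\label{B5}
|\beta'(s)|\le C(1+s)^{-1/2},\qquad|\beta''(s)|\le C(1+s)^{-1}.
\end{equation}
Since $(\beta_k')^2\le\beta_k'\le(1+\beta_k)/(1+s)$, the functions $\beta\circ\beta_k\in\BB$ satisfy \eqref{B5} uniformly in $k$. So this case follows from \eqref{green} and \eqref{Gf} by dominated convergence. Second, \eqref{green} is required with $W^{2,\infty}$ in place of $C^2$. This follows by mollifying $\beta$, because for $\nu>0$ we have $\nabla_vf=0$ a.e. on the preimage by $f$ of a null set.
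\end{rem}

The next proposition gathers the classical facts about the interior \cite{DL88,DL89,DL91,L94}. It does not involve the traces, and it is proved in the Appendix.

\begin{prop}\label{interior}
Let $(f_n)$ be renormalized solutions with $\HH_T(f_n)\le C_T$ for all $T$. There are a subsequence and a function $f$ such that, for all $T$:

1. $f_n(t)\wto f(t)$ weakly in $L^1(\OO)$ for every $t\ge0$, assertion (i) of Theorem~\ref{main} holds, and $\HH_T(f)\le C$.

2. $\nabla_xV_{f_n}\to\nabla_xV_f$ in $L^1((0,T)\times\Omega)$, and $\nabla_xV_f\in L^\infty(0,T;W^{1,1}(\Omega))$.

3. The limits $u_k=\overline{\beta_k(f_n)}$ exist, and $\beta_k'(f_n)G_{f_n}\wto G_k$ weakly in $L^1_{loc}(\bar U)$. As $k\to\infty$, $u_k\nearrow f$ and $G_k\to G_f$ a.e. Moreover $|G_k|\le(1+u_k)H$ for some $H\in L^1_{loc}(\bar U)$ independent of $k$.
\end{prop}

\subsection{The trace of the limit}

\begin{prop}\label{trace}
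In the setting of Proposition~\ref{interior}, define $\gamma f$ as the mean of $(\gamma f_n)$ on $(0,\infty)\times\Sigma$. Then $f$ is a renormalized solution with trace $\gamma f$, and
\begin{equation}\label{sqrt}
\int_{(0,T)\times\Sigma}\one_{\{|v|\le R\}}\sqrt{\gamma f}\ d\lambda_2\le C(R)\qquad\text{for all }R .
\end{equation}
If $\nu>0$, then $\gamma_+f_n\to\gamma_+f$ locally in measure.
\end{prop}

\noindent{\sl Proof of Proposition~\ref{trace}. Step 1. The Green formula.} Fix any $T>0$. We may extract further subsequences, since this changes neither $f$ nor the Young measure of $(\gamma f_n)$ on the wall. By Lemma~\ref{mean}(a) and (b), the functions $g_k=\overline{\beta_k(\gamma f_n)}$ increase to $\gamma f$ on all of $\partial U$, including the two faces. By \eqref{b1}, the non-negative functions $-\nu\beta_k''(f_n)|\nabla_vf_n|^2$ have integral at most $C_T/k$. We may assume that they converge vaguely on $\bar U$ to a measure $m_k$.

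Write \eqref{green} for $f_n$ and $\beta_k$. As $\Lambda_{f_n}^\star\varphi\to\Lambda_f^\star\varphi$ in $L^1(U)$, the limit $n\to\infty$ gives
\begin{equation}\label{greenk}
\Lambda_f[u_k,g_k]=G_k+m_k,\qquad m_k\ge0,\qquad m_k(\bar U)\le C_T/k .
\end{equation}
If $\nu>0$, then $u_k=\beta_k(f)$ by strong convergence, and \eqref{b2} gives
\[
|\nabla_vu_k|^2=\beta_k'(f)^2\,|\nabla_vf|^2\le u_k\,|\nabla_vf|^2/f .
\]
So Lemma~\ref{chain} applies to \eqref{greenk}. Fix $\beta\in\BB$ and let $k\to\infty$ in \eqref{chainineq}. The right side tends to $0$. On the left side all integrands converge a.e., the functions $\beta(u_k)$ and $\beta(g_k)$ are bounded, and
\[
|\beta'(u_k)G_k|\le C_\beta\,H,\qquad\nu\,|\beta''(u_k)|\,|\nabla_vu_k|^2\le C_\beta\,\nu\,|\nabla_vf|^2/f .
\]
Dominated convergence yields \eqref{green}.

\smallskip\noindent{\sl Step 2. Continuity in time and the bound on the trace.} Since \eqref{green} holds for every $T$, the map $t\mapsto\beta(f(t))$ is weakly-$\star$ continuous in $L^\infty(\OO)$ for each $\beta\in\BB$. Using this for $\beta_k$ and $\beta_k^2$, we see that $\beta_k(f)$ is continuous with values in $L^2_{loc}(\bar\OO)$, and hence in $L^1(\OO)$ by the energy bound. By \eqref{b2}, $\sup_{[0,T]}\|f-\beta_k(f)\|_{L^1}\le C/k$. Thus $f\in C([0,\infty);L^1(\OO))$.

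Next take in \eqref{green} the function $\beta=\sqrt{1+\beta_k}$, which satisfies \eqref{B5} uniformly in $k$. Take $\varphi=\chi(v)\,v\cdot\nn(x)$, with $0\le\chi\in C_c^\infty$ equal to $1$ for $|v|\le R$; it is admissible by approximation. The wall term is $\int\sqrt{1+\beta_k(\gamma f)}\,\chi\,d\lambda_2$. All the other terms are bounded, by \eqref{Gf} and $\HH_T(f)\le C$. Letting $k\to\infty$ gives \eqref{sqrt}. In particular $\gamma f<\infty$ a.e.

\smallskip\noindent{\sl Step 3. The case $\nu>0$.} Subtract from \eqref{greenk} the formula \eqref{green} for $\beta_k$. Since $u_k=\beta_k(f)$, the measure $(g_k-\beta_k(\gamma f))\,\xi$ is the sum of $m_k$ and a function in $L^1_{loc}(\bar U)$. Restricting to $\partial U$, which is Lebesgue negligible, we find that this measure is non-negative. In terms of the Young measure $\pi_z$ of $(\gamma f_n)$, this gives
\[
\int\beta_k(s)\,d\pi_z(s)\ge\beta_k\Bigl(\int s\,d\pi_z(s)\Bigr)\qquad\text{for a.e. }z\in\Gamma_+\text{ and all }k .
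\]
The function $\beta_k$ is concave, and for large $k$ it is strictly concave near $\gamma f(z)$. Hence $\pi_z$ is the Dirac mass at $\gamma f(z)$. Taking $\Phi(z,s)=\min(1,|s-\gamma f(z)|)$, we obtain the convergence in measure. \cqfd

\subsection{The boundary condition}

\noindent{\sl Proof of Theorem~\ref{main}.} Propositions~\ref{interior} and \ref{trace} provide the solution $f$, with $f(0)=f_{in}$, assertion (i) and the bound on $\HH_T(f)$. Set $g_n=\gamma_+f_n$ and $g=\gamma_+f$.

By \eqref{bc}, $\bar\alpha M\tilde g_n\le\gamma_-f_n$ on $\Gamma_-$. Taking means, with the help of Proposition~\ref{flux}.1, we get $\bar\alpha M\tilde g\le\gamma_-f$. Then \eqref{sqrt} gives $\int_Y\sqrt{\tilde g}\le C$. So Proposition~\ref{flux}.2 applies. It yields the bound on $\int_Y\EE(g/M)$, and the weak convergence in (ii) with $A=A_j$ for large $j$. A diagonal extraction over $T\in\N$ makes the subsequence independent of $T$. When $\nu>0$, the weak convergence and the local convergence in measure imply strong convergence, by Vitali's theorem.

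If $\alpha$ is constant, $\RR$ is a bounded linear map from $L^1(\Gamma_+^{A_j},d\lambda_1)$ to $L^1(\Gamma_-^{A_j},d\lambda_1)$. If $\nu>0$, then $g_n\to g$ strongly in the first space, so that $\tilde g_n\to\tilde g$ in $L^1(A_j)$ and $\alpha(\tilde g_n)\to\alpha(\tilde g)$ boundedly and in measure. In both cases,
\[
\gamma_-f_n=\RR g_n\wto\RR g\quad\text{weakly in }L^1(\Gamma_-^{A_j},d\lambda_1).
\]
By Lemma~\ref{mean}(b), this limit is the mean $\gamma_-f$. As $j$ is arbitrary, \eqref{bc} holds a.e. \cqfd

\noindent{\sl Proof of Theorem~\ref{general}.} Propositions~\ref{interior} and \ref{trace} use no boundary condition, so only \eqref{bcK} has to be proved. Set $\phi_n^\pm=\gamma_\pm f_n/M$, so that $\phi_n^-=K\phi_n^+$. Lemma~\ref{key} with $p=p_{x,v}$ gives
\[
\bigl\|\beta_k(\phi_n^-)-K\beta_k(\phi_n^+)\bigr\|_{L^1(\Gamma_-,\,M d\lambda_1)}\le C_T/k .
\]
The measure $M\,d\lambda_1$ is finite, and $K$ is a linear contraction from $L^1(\Gamma_+,M\,d\lambda_1)$ to $L^1(\Gamma_-,M\,d\lambda_1)$. So the same bound holds for $\overline{\beta_k(\phi_n^-)}-K\,\overline{\beta_k(\phi_n^+)}$. As $k\to\infty$, these two terms increase to $\gamma_-f/M$ and $K(\gamma_+f/M)$, which are therefore equal a.e. \cqfd

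\appendix

\section{Appendix: Compactness in the interior}

We prove Proposition~\ref{interior} by the methods of \cite{DL89,DL91,L94}. Two published results are used.

\smallskip
$\bullet$ {\it Velocity averaging.} Let $(w_n)$ be bounded in $L^\infty(U)$, and assume that
\begin{equation}\label{avg}
(\partial_t+v\cdot\nabla_x)\,w_n=\sum_{|j|\le2}\partial_v^j\,S_{n,j},\qquad(S_{n,j})_n\text{ bounded in }L^1_{loc}(U).
\end{equation}
Then $\int w_n\chi\,dv$ is relatively compact in $L^1((0,T)\times\Omega)$ for each $\chi\in C_c^\infty(\R^N)$. After localization, this is a case of the $L^q$ averaging lemmas of \cite{DLM,PS}, because $L^1\subset W^{-1/2,q}$ for $q>1$ close to $1$.

\smallskip
$\bullet$ {\it The Dirichlet problem.} If $-\Delta V=\rho$ in $\Omega$ and $V=0$ on $\partial\Omega$, then
\begin{equation}\label{ell}
\|\nabla V\|_{L^1}\le C\|\rho\|_{L^1},\qquad\|D^2V\|_{L^1}\le C+C\int_\Omega|\rho|\log(2+|\rho|).
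\end{equation}
The first bound is classical. The second follows by Marcinkiewicz interpolation between the $L^2$ estimate and the weak type $(1,1)$ estimate for $\rho\mapsto D^2V$ up to the boundary; see \cite{DEK} for the latter.

\medskip\noindent{\sl Proof of Proposition~\ref{interior}.} All extractions are diagonal in $k$ and in $T\in\N$.

\smallskip\noindent{\sl Step 1. Weak convergence.} By \eqref{b2},
\begin{equation}\label{unif}
\sup_{[0,T]}\|f_n-\beta_k(f_n)\|_{L^1(\OO)}\le\sup_{[0,T]}\|f_n-f_n\beta_k'(f_n)\|_{L^1(\OO)}\le C/k .
\end{equation}
By \eqref{green} and \eqref{Gf}, $w_n=\beta_k(f_n)$ satisfies \eqref{avg} for fixed $k$. In particular, for $\varphi\in C_c^\infty(\OO)$, the continuous functions $t\mapsto\int\beta_k(f_n)\varphi$ are bounded in $W^{1,1}(0,T)$. By Helly's theorem and \eqref{unif}, we may assume that $\int f_n(t)\varphi$ converges for all $t$ and all $\varphi$ in a countable dense set. The Dunford-Pettis theorem then gives $f_n(t)\wto f(t)$ in $L^1(\OO)$ for all $t$. Weak convergence in $L^p(0,T;L^1(\OO))$ follows by dominated convergence.

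The bounds on the mass, the energy, $\int f\log^+f$ and $\|\nabla_xV_f\|_{L^2}$ pass to the limit by convexity, and $f\log^-f\le|v|^2f+e^{-|v|^2/2}$. Jensen's inequality for a Gaussian measure gives $h(\rho_f)\le\int f(\log f+|v|^2+C)\,dv$. By \eqref{ell}, $\nabla_xV_f\in L^\infty(0,T;W^{1,1}(\Omega))$.

\smallskip\noindent{\sl Step 2. Velocity averages.} The averaging lemma and \eqref{unif} give
\begin{equation}\label{mom}
\int f_n\chi\,dv\to\int f\chi\,dv\quad\text{in }L^1((0,T)\times\Omega)
\end{equation}
for $\chi\in C_c^\infty(\R^N)$. This extends to $\chi\in L^\infty(\R^N)$, since $(f_n)$ is weakly compact in $L^1(U)$. With $\chi=1$ and \eqref{ell}, we obtain point 2. Using \eqref{mom} for each translate of $\chi(-\,\cdot)$ and dominated convergence, we also get $\chi*f_n\to\chi*f$ in $L^1_{loc}(\bar U)$ for bounded $\chi$.

If $\nu>0$, the Cauchy-Schwarz inequality bounds $\nabla_vf_n$ in $L^1(U)$. So $\|f_n-\chi_\eps*f_n\|_{L^1(U)}\le C\eps$ for a mollifier $\chi_\eps(v)$. With the energy bound, this gives $f_n\to f$ in $L^1(U)$, and then in $L^p(0,T;L^1(\OO))$. Thus $\sqrt{f_n}\to\sqrt f$ in $L^2(U)$, and the bound on $\int|\nabla_vf|^2/f=4\int|\nabla_v\sqrt f|^2$ passes to the limit.

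Let $\bar B_j$ and $Q^+_j$ be associated with the bounded cross section $B_j=\min(B,j)$. By \eqref{B} and the energy bound,
\begin{equation}\label{tail}
(\bar B-\bar B_j)*f_n\to0\quad\text{in }L^1_{loc}(\bar U)\text{ as }j\to\infty,\text{ uniformly in }n,
\end{equation}
and likewise for $f$. Therefore $\bar B*f_n\to\bar B*f$ in $L^1_{loc}(\bar U)$.

\smallskip\noindent{\sl Step 3. Products.} We may assume that $\rho_{f_n}$ converges a.e. Then the sets $X_i=\{\sup_n\rho_{f_n}\le i\}$ exhaust $(0,T)\times\Omega$, up to a null set. On $X_i\times\R^{2N}\times S^{N-1}$, the functions $F_n=f_n(v)f_n(v_*)$ have bounded mass, energy and entropy, so they are weakly compact in $L^1$. Testing against tensor products and using \eqref{mom}, we find $F_n\wto F$ there. Since $(v,v_*)\mapsto(v',v_*')$ preserves Lebesgue measure, $F_n'\wto F'$ as well.

The function $(r,s)\mapsto(r-s)\log(r/s)$ is non-negative, convex and lower semicontinuous. Hence $\int_Ue(f)\le C_T$, which completes point 1. We also get, for all $i$ and $j$,
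\begin{equation}\label{Qj}
Q_j^+(f_n)\wto Q_j^+(f)\quad\text{weakly in }L^1(X_i\times\R^N).
\end{equation}

\smallskip\noindent{\sl Step 4. The source terms.} Let $u_k=\overline{\beta_k(f_n)}$ and $r_k=\overline{f_n\beta_k'(f_n)}$. By \eqref{b1}, \eqref{b2} and \eqref{unif}, $0\le r_k\le u_k$ and both sequences increase to $f$. Distinguishing $F'\le\kappa F$ from $F'>\kappa F$, we have for every $\kappa>1$
\begin{equation}\label{gain}
\beta_k'(f_n)\,Q^+(f_n)\le\kappa\,\beta_k(f_n)\,(\bar B*f_n)+\frac4{\log\kappa}\,e(f_n).
\end{equation}
Since $\kappa$ is arbitrary, the left side is locally equi-integrable for fixed $k$. We may assume that it converges weakly in $L^1_{loc}(\bar U)$ to some $q_k$, which increases with $k$. Then
\[
\beta_k'(f_n)\,G_{f_n}\wto G_k:=q_k+r_k\,(N\lambda-\bar B*f).
\]
Let $\bar e\in L^1(U)$ be the density of the absolutely continuous part of a vague limit of $e(f_n)$. With $\kappa=2$, \eqref{gain} gives $q_k\le2u_k\,(\bar B*f)+6\bar e$. So $|G_k|\le(1+u_k)H$ with $H=3\bar B*f+6\bar e+N|\lambda|$.

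It remains to show that $q_k\nearrow Q^+(f)$. We work in $L^1(X_i\times\{|v|\le R\})$ and write
\[
\beta_k'(f_n)\,Q^+(f_n)=Q_j^+(f_n)-\bigl(1-\beta_k'(f_n)\bigr)Q_j^+(f_n)+\beta_k'(f_n)\,(Q^+-Q_j^+)(f_n).
\]
For fixed $k$, the last term tends to $0$ as $j\to\infty$, uniformly in $n$. This follows from \eqref{tail} and from \eqref{gain} for the cross section $B-B_j$. Dropping the middle term and using \eqref{Qj}, we get $q_k\le Q^+(f)$.

For fixed $j$, the middle term tends to $0$ as $k\to\infty$, uniformly in $n$. Indeed $0\le1-\beta_k'(f_n)\le\min(1,f_n/k)$, and $(Q_j^+(f_n))_n$ is equi-integrable by \eqref{Qj}. Dropping the last term, we get $\lim_kq_k\ge Q_j^+(f)$. We conclude by letting $j\to\infty$. \cqfd

\begin{thebibliography}{99}
\bibitem{AC} L. Arkeryd, C. Cercignani, A global existence theorem for the initial-boundary-value problem for the Boltzmann equation when the boundaries are not isothermal, {\it Arch. Rational Mech. Anal.} {\bf 125} (1993), 271--287.
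\end{thebibliography}

\end{document}
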